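\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\nn}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}
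\DeclareMathOperator{\re}{Re}
\newcommand{\wdens}{w^*\text{-}\mathrm{dens}\,}

\begin{document}
\title[Optimal bounds for separated sets]{Separated sets and Auerbach systems:\\ optimal bounds and absolute examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unit sphere of a Banach space contains an uncountable symmetrically $(1+)$-separated set whenever the dual space is not weak* separable. This applies to all spaces of density greater than the continuum, which is the optimal bound, and to all non-separable WLD spaces. We also show that the dual sphere of every non-separable space $X$ contains such a set of cardinality equal to the density of $X$, whereas a non-separable dual of a separable space may have no uncountable $1$-separated set of unit vectors. Finally, we construct in ZFC renormings of $c_0(\omega_1)$ and of $\ell_2(\omega_1)$ with no uncountable Auerbach systems. These results improve theorems of H\'ajek, Kania, and Russo.
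\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Kottman \cite{Kottman}, every infinite-dimensional Banach space has a sequence of unit vectors whose mutual distances exceed $1$. Elton and Odell \cite{EO} showed that the distances can be kept above $1+\e$, and noted that the uncountable analogue of their theorem fails in $c_0(\omega_1)$. The uncountable analogue of Kottman's theorem does hold in many classes, for instance in non-separable reflexive spaces and $C(K)$-spaces \cite{KaKo}. In general it is false, too: Koszmider \cite{Kos} constructed a counterexample of density continuum, and further ones appear in \cite{GHK}. This leaves the following question.
\begin{center}\emph{How large must a Banach space be in order that its unit sphere\\ necessarily contain an uncountable $(1+)$-separated set?}\end{center}

To our knowledge, the best answer so far is that of H\'ajek, Kania, and Russo \cite[Theorem A]{HKR}; see also the account in \cite{KosRamsey}. They obtained uncountable symmetrically $(1+)$-separated subsets of $S_X$ and of $S_{X^*}$ when $\wdens X^*>2^{2^{\cc}}$, hence when $\dens X>2^{2^{2^{\cc}}}$, and also when $X$ is weakly Lindel\"of determined (WLD) and $\dens X>\cc$. The results for smaller spaces require more structure, such as strict convexity or the Radon--Nikodym property \cite[Section 4]{HKR}, or a norm of a special form \cite{KoRy}. Our first result settles the question.

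\begin{theorema}
Let $X$ be a Banach space with $\wdens X^*>\omega$. Then $S_X$ contains an uncountable symmetrically $(1+)$-separated subset. In particular, this is so if
\begin{enumerate}
\item $\dens X>\cc$, or
\item $X$ is a non-separable WLD space.
\end{enumerate}
\end{theorema}

The theorem is sharp in each of its parameters. Koszmider's space has density $\cc$ and embeds isomorphically into $\ell_\infty$, so neither the bound on $\wdens X^*$ nor that in (i) can be lowered. The conclusion cannot be strengthened either, since in the unit sphere of any $c_0(\Gamma)$ the $(1+\e)$-separated sets are countable \cite{EO} and the $(1+)$-separated ones have cardinality at most $\omega_1$ \cite[Theorem A(iii)]{HKR}.

The large cardinal bounds in \cite{HKR} come from the Erd\H{o}s--Rado theorem, which is used there to find a long Auerbach system and to homogenise it. Our proof, given in Section~\ref{S:A}, uses no partition theorem. Its main point is that the \emph{absence} of uncountable separated sets already forces the orthogonality needed to build an Auerbach system.\smallskip

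For dual spaces the obstruction present in $c_0(\Gamma)$ disappears, and much more is true.

\begin{theoremb}${}$
\begin{enumerate}
\item For every non-separable Banach space $X$, the sphere $S_{X^*}$ contains a symmetrically $(1+)$-separated subset of cardinality $\dens X$.
\item There is a separable Banach space $Z$ such that $\dens Z^*=\cc$ and $S_{Z^*}$ is a countable union of sets of diameter less than $1$.
\end{enumerate}
\end{theoremb}

Clause (i) improves both the hypothesis and the conclusion of the assertions about $X^*$ quoted above. It also extends \cite[Theorem B(i)]{HKR} from reflexive spaces to duals of arbitrary non-separable spaces. Clause (ii) shows that $\dens X$ cannot be replaced with $\dens X^*$, and that the uncountable Kottman theorem fails even for dual spaces. Non-separable spheres with a decomposition as in (ii) were found in \cite{GHK}; the new feature is that the space is a dual. Both clauses are proved in Section~\ref{S:B}.\smallskip

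Our last result concerns Auerbach systems themselves. According to \cite[Theorem C]{HKR}, a WLD space of density greater than $\omega_1$ has an uncountable Auerbach system, while under the Continuum Hypothesis some renorming of $c_0(\omega_1)$ has none. The space in \cite{Kos} is a ZFC example without uncountable Auerbach systems, but it is not WLD. We remove the Continuum Hypothesis, and we show that the example can even be isomorphic to a Hilbert space.

\begin{theoremc}
Each of the spaces $c_0(\omega_1)$ and $\ell_2(\omega_1)$ admits an equivalent norm under which it contains no uncountable Auerbach system.
\end{theoremc}

In particular, there is in ZFC a non-separable space with an unconditional basis in which no non-separable subspace has an Auerbach basis. This was asked in \cite[Problem 294]{GMZ} and answered under CH in \cite{HKR}. Theorem C is proved in Section~\ref{S:C}. We do not determine the least density that forces an uncountable Auerbach system in an arbitrary Banach space.

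\section{Notation and preliminaries}
We work in ZFC, and all results hold for real and for complex scalars. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $A^\perp\subseteq X^*$ for the annihilator of $A\subseteq X$. A \emph{norming functional} for $x$ is an $f\in S_{X^*}$ with $\langle f,x\rangle=\|x\|$. An \emph{Auerbach system} is a family $\{x_i;f_i\}_{i\in I}\subseteq S_X\times S_{X^*}$ with $\langle f_i,x_j\rangle=\delta_{i,j}$. We set $\N=\{1,2,\dots\}$.

\subsection{Separated sets}
A set is \emph{symmetrically $(1+)$-separated} if $\|x\pm y\|>1$ for all its distinct elements $x,y$, and \emph{symmetrically $\delta$-separated} if $\|x\pm y\|\geq\delta$ for all such $x,y$. The word `symmetrically' is dropped when only $\|x-y\|$ is considered. The following well-known lemma allows us to look for separated sets in the ball.

\begin{lemma}\label{L:ball}
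If $x,y\in B_X$ and $\|x-y\|>1$, then $x,y\neq0$ and $\bigl\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\bigr\|\geq\|x-y\|$.
\end{lemma}
\begin{proof}
Clearly $x,y\neq 0$. The convex function $t\mapsto\|tx-y\|$ is larger at $1$ than at $0$, so it increases on $[1,\infty)$. Hence normalising $x$ does not decrease the distance. The same argument then applies to $y$.
\end{proof}

\subsection{Weak* density and WLD spaces}\label{S:wdens}
The inequality $\wdens X^*>\omega$ means that no countable subset of $X^*$ separates the points of $X$. It holds when $\dens X>\cc$, because a separating sequence of functionals maps $X$ injectively into a set of cardinality $\cc$.

A WLD space $X$ has a linearly dense subset $D$ such that each functional vanishes at all but countably many points of $D$ (see \cite[Theorem 5.37]{HMVZ}). If $X$ is non-separable, then $D$ is uncountable, and again $\wdens X^*>\omega$.

\subsection{Infinitary combinatorics}
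Two classical facts are needed in Section~\ref{S:C}. The first is the $\Delta$-system lemma: every uncountable family of finite sets has an uncountable subfamily whose pairwise intersections all equal one set, the \emph{root}. The second is the existence of a coherent sequence of injections; see \cite[Exercise 28.1]{Jech} or \cite[Section 3]{KosOver}.

\begin{lemma}\label{L:coherent}
There are injections $\rho_\alpha\colon\alpha\to\N$ $(\alpha<\omega_1)$ such that $\rho_\alpha|_\gamma$ and $\rho_\gamma$ differ at only finitely many points whenever $\gamma\leq\alpha$. In particular, for each $\gamma<\omega_1$ the set $\{\rho_\alpha|_\gamma\colon\gamma\leq\alpha<\omega_1\}$ is countable.
\end{lemma}

\section{Subspaces of countable codimension}\label{S:A}
This section contains the proof of Theorem A. Fix a Banach space $X$ with $\wdens X^*>\omega$, and call a subspace of $X$ \emph{large} if it is the intersection of the kernels of countably many functionals. Countable intersections of large subspaces are large, and our hypothesis says that large subspaces are non-zero. We first treat the case where some vector can be used to shorten an element of every large subspace.

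\begin{proposition}\label{P:shorten}
Suppose that there is $y\in X$ such that every large subspace contains a vector $h$ with $\|y+h\|<\|h\|$. Then, for some $\e>0$, $S_X$ contains an uncountable symmetrically $(1+\e)$-separated subset.
\end{proposition}
\begin{proof}
Let $h$ satisfy $\|y+h\|<\|h\|$. As $y\neq0$, there is a least $t\in\{1,2,4,\dots\}$ with $\|ty+h\|<\|2ty+h\|$. By minimality $\|ty+h\|\leq\|y+h\|$, whence
\begin{equation}\label{E:dip}
\|ty+h\|<\min\{\|h\|,\|2ty+h\|\}.
\end{equation}
We may therefore choose recursively, for $\alpha<\omega_1$, a pair $(t_\alpha,h_\alpha)$ satisfying \eqref{E:dip}, a norming functional $f_\alpha$ for $h_\alpha$, and a norming functional $g_\alpha$ for $2t_\alpha y+h_\alpha$, so that
$$h_\beta\in\bigcap_{\alpha<\beta}(\ker f_\alpha\cap\ker g_\alpha)\qquad(\beta<\omega_1).$$
There are an uncountable $\Gamma\subseteq\omega_1$, a number $t$, and rationals $0<p<q$ such that, for $\alpha\in\Gamma$,
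$$t_\alpha=t\qquad\text{and}\qquad\|ty+h_\alpha\|\leq p<q\leq\min\{\|h_\alpha\|,\|2ty+h_\alpha\|\}.$$
The vectors $x_\alpha:=(ty+h_\alpha)/p$ ($\alpha\in\Gamma$) lie in $B_X$, and for $\alpha<\beta$ in $\Gamma$ we have
$$\langle f_\alpha,x_\alpha-x_\beta\rangle=\frac{\|h_\alpha\|}{p}\geq\frac qp,\qquad
\langle g_\alpha,x_\alpha+x_\beta\rangle=\frac{\|2ty+h_\alpha\|}{p}\geq\frac qp.$$
It remains to apply Lemma~\ref{L:ball}.
\end{proof}

We combine this with two devices of H\'ajek, Kania, and Russo: the distinction between flat and non-flat points of the sphere (\cite{HKRsym} and \cite[Section 4.1]{HKR}), and the subtraction of an average of the preceding vectors (\cite[Proposition 3.4]{HKR}).

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{P:shorten}, we may assume that for every $y\in X$ the inequality $\|y+h\|\geq\|h\|$ holds for all $h$ in some large subspace. Given a separable subspace $Y$, we intersect these large subspaces over a countable dense subset of $Y$ and obtain a large subspace $H(Y)$ with
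\begin{equation}\label{E:orth}
{\rm dist}(h,Y)=\|h\|\qquad(h\in H(Y)).
\end{equation}

\emph{Case 1: every large subspace contains a unit vector $x$ for which there is a large subspace $H_x$ with $\|x+h\|>1$ for all $h\in S_{H_x}$.} We choose recursively such vectors $x_\beta\in\bigcap_{\alpha<\beta}H_{x_\alpha}$ ($\beta<\omega_1$). Then $\|x_\alpha\pm x_\beta\|>1$ for $\alpha<\beta$, as required.\smallskip

\emph{Case 2: there is a large subspace $H_0$ such that, for each $x\in S_{H_0}$, every large subspace contains a unit vector $h$ with $\|x+h\|\leq1$.} The same is then true for each $x\in B_{H_0}$, since $sx+h=s(x+h)+(1-s)h$ for $0\leq s\leq1$.

Pick $h_0\in S_{H_0}$ and a norming functional $f_0$ for it. Let $1\leq\beta<\omega_1$ and suppose that $h_\alpha\in S_{H_0}$ and $f_\alpha\in S_{X^*}$ have been chosen for $\alpha<\beta$. Take strictly positive numbers $c_\beta^\alpha$ ($\alpha<\beta$) with sum $1$ and with $c_\beta^0\geq3/4$, and put
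$$y_\beta:=\sum_{\alpha<\beta}c_\beta^\alpha h_\alpha\in B_{H_0},\qquad Y_\beta:=\overline{\spn}\{h_\alpha\}_{\alpha<\beta}.$$
The assumption of Case 2, applied to $-y_\beta$, yields a unit vector
$$h_\beta\in H_0\cap H(Y_\beta)\cap\bigcap_{\alpha<\beta}\ker f_\alpha$$
such that $x_\beta:=h_\beta-y_\beta\in B_X$. By \eqref{E:orth} and the Hahn--Banach theorem, $h_\beta$ has a norming functional $f_\beta$ that vanishes on $Y_\beta$. This completes the recursion.

By construction, $\{h_\alpha;f_\alpha\}_{\alpha<\omega_1}$ is an Auerbach system. Hence $\langle f_\beta,x_\beta\rangle=1$, so $x_\beta\in S_X$, and for $1\leq\alpha<\beta<\omega_1$ we get
$$\langle f_\alpha,x_\alpha-x_\beta\rangle=1+c_\beta^\alpha>1,\qquad
|\langle f_0,x_\alpha+x_\beta\rangle|=c_\alpha^0+c_\beta^0\geq3/2.$$
Thus $\{x_\beta\}_{1\leq\beta<\omega_1}$ is symmetrically $(1+)$-separated. Clauses (i) and (ii) now follow from Section~\ref{S:wdens}.
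\end{proof}

\section{Dual spaces}\label{S:B}
\subsection{Separated sets of full cardinality}
Clause (i) of Theorem B is contained in the next statement.

\begin{theorem}\label{T:dual}
Let $X$ be a Banach space and let $\kappa\leq\dens X$ be an uncountable cardinal. Then $S_{X^*}$ contains a symmetrically $(1+)$-separated subset of cardinality $\kappa$.
\end{theorem}

We argue by contradiction. Throughout this subsection, $\kappa$ is the least cardinal for which the theorem fails, $X$ is a space witnessing the failure, and $B:=B_{X^*}$. By Lemma~\ref{L:ball},
\begin{equation}\label{E:hyp}
\text{$B$ contains no symmetrically $(1+)$-separated set of cardinality $\kappa$.}
\end{equation}

Here `compact' means non-empty and $w^*$-compact. A set $A\subseteq X$ is \emph{small} if $|A|<\kappa$; in that case $A^\perp\neq\{0\}$. An \emph{$A$-section} of a compact set $K\subseteq X^*$ is a set $K\cap(u+A^\perp)$ with $u\in K$, and a \emph{section} is an $A$-section with $A$ small. Sections are compact, and an $A'$-section of an $A$-section of $K$ is an $(A\cup A')$-section of $K$. By compactness, the intersection of a decreasing chain of $A_\xi$-sections of $K$ is a $\bigl(\bigcup_\xi A_\xi\bigr)$-section of $K$.

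The first lemma turns a bound on the radius of a set into the same bound on the diameter of a section.

\begin{lemma}\label{L:derive}
Let $(D_i)_{i\in I}$ be compact subsets of $X^*$. Let $\Psi\colon\prod_iD_i\to B$ be a map such that, for each $a\in X$, the number $\langle\Psi(u),a\rangle$ depends only on $(\langle u_i,a\rangle)_{i\in I}$. Then there are $U\subseteq\prod_iD_i$ with $0<|U|<\kappa$, a set $A\subseteq X$ with $|A|\leq|U|$, and $A$-sections $D_i'$ of $D_i$ such that
\begin{enumerate}
\item $\|\Psi(u)-\Psi(u')\|>1$ for distinct $u,u'\in U$;
\item $\diam\Psi(\prod_iD'_i)\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define decreasing compact sets $D_i^\xi$, starting from $D_i^0=D_i$ and taking intersections at limit steps. As long as $\diam\Psi(\prod_iD_i^\xi)>1$, choose $u^\xi,v^\xi\in\prod_iD_i^\xi$ and $a_\xi\in B_X$ with
$$|\langle\Psi(u^\xi)-\Psi(v^\xi),a_\xi\rangle|>1.$$
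We label the two points so that $|\langle\Psi(v^\xi),a_\xi\rangle|>1/2$, and set $D_i^{\xi+1}:=D_i^\xi\cap(v_i^\xi+\{a_\xi\}^\perp)$. Every $w\in\prod_iD_i^{\xi+1}$ satisfies $\langle\Psi(w),a_\xi\rangle=\langle\Psi(v^\xi),a_\xi\rangle$. Consequently,
$$\|\Psi(u^\xi)-\Psi(w)\|>1\quad\text{and}\quad\|\Psi(w)+\Psi(w')\|>1\qquad\Bigl(w,w'\in\prod\nolimits_iD_i^{\xi+1}\Bigr).$$
The vectors $\Psi(u^\xi)$ with $\xi\geq1$ are thus symmetrically $(1+)$-separated, so by \eqref{E:hyp} the process stops at some $\zeta<\kappa$. Pick any $u^\zeta\in\prod_iD_i^\zeta$, and take $U=\{u^\xi\}_{\xi\leq\zeta}$, $A=\{a_\xi\}_{\xi<\zeta}$, and $D_i'=D_i^\zeta$.
\end{proof}

\begin{lemma}\label{L:thick}
There is a compact set $K\subseteq B$ no section of which is contained in a closed ball of radius $3/4$.
\end{lemma}
\begin{proof}
A compact subset of a ball $m+\frac34B$ has a section of diameter at most $3/4$, by Lemma~\ref{L:derive} applied to $\Psi(u)=\frac43(u-m)$. Hence, if the lemma is false, every compact subset of $B$ has a section of diameter less than $1$. This has the following consequence.
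\begin{itemize}
\item[$(*)$] For every $x\in B$ and every small $A$, there are a unit vector $u\in x+A^\perp$ and a small $A'\supseteq A$ such that $\|u+h\|>1$ for all unit vectors $h\in(A')^\perp$.
\end{itemize}
Indeed, $B\cap(x+A^\perp)$ has a section $B\cap(u+(A')^\perp)$, with $A'\supseteq A$, of diameter less than $1$. As $(A')^\perp\neq\{0\}$, this section contains a unit vector, which we may take as $u$. If $h\in(A')^\perp$ is a unit vector, then $u+h$ is outside the section, hence outside $B$.\smallskip

Let $\mu$ be the cofinality of $\kappa$. If $\kappa$ is regular, put $\lambda_\xi=1$ for $\xi<\mu$. Otherwise, choose regular cardinals $\lambda_\xi$ ($\xi<\mu$) with $\mu<\lambda_\xi<\kappa$ and with supremum $\kappa$. We construct increasing small sets $A_\xi$ and symmetrically $(1+)$-separated sets $E_\xi\subseteq S_{X^*}\cap A_\xi^\perp$ of cardinality $\lambda_\xi$ ($\xi<\mu$) such that
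$$\|u+h\|>1\qquad(u\in E_\xi,\ h\in S_{X^*}\cap A_{\xi+1}^\perp).$$
The set $\bigcup_{\xi<\mu}E_\xi$ will then contradict \eqref{E:hyp}. We put $A_0=\varnothing$ and take unions at limit steps. If $\kappa$ is regular, $E_\xi$ and $A_{\xi+1}$ are given by $(*)$ with $x=0$ and $A=A_\xi$.

Let $\kappa$ be singular. The space $A_\xi^\perp$ is the dual of $X/\overline{\spn}\,A_\xi$, which has density at least $\kappa$. By the minimality of $\kappa$, there is a symmetrically $(1+)$-separated set $E\subseteq B\cap A_\xi^\perp$ of cardinality $\lambda_\xi$. Enlarge $A_\xi$ to a small set $A$ by adding, for each sign and all distinct $x,y\in E$, a vector $a\in B_X$ with $|\langle x\pm y,a\rangle|>1$. Apply $(*)$ to $A$ and each $x\in E$ to get $u_x$ and $A_x'$. Since $u_x$ agrees with $x$ on $A$, the vectors $u_x$ lie in $A_\xi^\perp$ and are symmetrically $(1+)$-separated. Since $\lambda_\xi>\mu$ is regular, some $E'\subseteq E$ of cardinality $\lambda_\xi$ satisfies $\sup_{x\in E'}|A_x'|<\kappa$. We take $E_\xi=\{u_x\}_{x\in E'}$ and $A_{\xi+1}=\bigcup_{x\in E'}A_x'$.
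\end{proof}

We shall find many sections of $K$ that behave like the factors of an $\ell_\infty$-sum.

\begin{definition}
A family $(C_i)_{i\in I}$ of compact subsets of $X^*$ is \emph{summable} if $\sum_{i\in F}(C_i-C_i)\subseteq B$ for every finite $F\subseteq I$.
\end{definition}

Let $(C_i)_{i\in I}$ be summable and let $d_i\in C_i-C_i$. The sets $C_i-C_i$ are symmetric, so $\sum_i|\re\langle d_i,a\rangle|\leq1$ for each $a\in B_X$. Therefore $\sum_id_i$ converges unconditionally in the $w^*$-topology to some $x\in B$, and
\begin{equation}\label{E:term}
\re\langle x,a\rangle\geq2\re\langle d_i,a\rangle-1\qquad(i\in I,\ a\in B_X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:dual}]
Let $K$ be as in Lemma~\ref{L:thick}. We enlarge a summable family of sections of $K$ one member at a time, by duplicating, alternately, one of two distinguished members. Each step uses Lemma~\ref{L:derive}, and the sets $U$ produced along the way will be assembled into a single separated set.

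Let $\pi(\beta)\in\{\mathsf e,\mathsf o\}$ denote the parity of an ordinal $\beta$, limit ordinals being even, and put $I_\beta:=\{\mathsf e,\mathsf o\}\cup\{\gamma\colon\gamma<\beta\}$. We construct summable families $(C_i^\beta)_{i\in I_\beta}$ of sections of $K$, with $C_i^\beta$ decreasing in $\beta$, together with sets $U_\beta$ such that $0<|U_\beta|<\kappa$.\smallskip

\emph{The first step.} Lemma~\ref{L:derive}, applied to the identity map of $K$, gives a section $C$ with $C-C\subseteq B$. Applied to $(u,v)\mapsto u-v$ on $C\times C$, it gives a summable pair $(C_{\mathsf e}^0,C_{\mathsf o}^0)$ of $A$-sections of $K$, where $|A|\leq\nu$ for some infinite cardinal $\nu<\kappa$. Write
$$\nu_\beta:=\nu+\sum_{\alpha<\beta}|U_\alpha|,$$
so that $|\beta|\leq\nu_\beta$. The construction continues as long as $\nu_\beta<\kappa$, and it preserves the following property: each $C_i^\beta$ is an $A$-section of $K$ for some $A$ with $|A|\leq\nu_\beta$.\smallskip

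\emph{Limit steps.} We take intersections. Summability is retained because it concerns finite subfamilies, and the bound on $|A|$ is retained because $|\beta|\cdot\nu_\beta=\nu_\beta$.\smallskip

\emph{From $\beta$ to $\beta+1$.} Put $D_i:=C_i^\beta$ for $i\in I_\beta$, and $D_\beta:=C_{\pi(\beta)}^\beta$. For $u\in\prod_{i\in I_{\beta+1}}D_i$ and $b\in\prod_{i\in I_\beta}C_i^\beta$ define
\begin{equation}\label{E:Psi}
\Psi_\beta(u,b):=(u_{\pi(\beta)}-u_\beta)+(b_{\pi(\beta+1)}-u_{\pi(\beta+1)})-\sum_{\gamma<\beta}(b_\gamma-u_\gamma).
\end{equation}
This sum has exactly one term from each $C_i^\beta-C_i^\beta$ ($i\in I_\beta$), so it belongs to $B$. Note that $\Psi_\beta(u,b)-\Psi_\beta(u',b)$ does not depend on $b$, and equals $\sum_{i\in I_{\beta+1}}\pm(u_i-u_i')$ with fixed signs. Apply Lemma~\ref{L:derive} to $\Psi_\beta(\cdot,b)$, for any one $b$, to obtain the set $U_\beta$ and sections $D_i'$. By clause (ii) of that lemma, $(D_i')_{i\in I_{\beta+1}}$ is summable.

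Let $W_\beta\subseteq X^*$ consist of all coordinates of all elements of $\bigcup_{\alpha\leq\beta}U_\alpha$. Then $|W_\beta|\leq\nu_{\beta+1}<\kappa$. If $C$ is a section of $K$ and $p,q\in W_\beta$, then $C\not\subseteq\frac{p+q}2+\frac34B$. Hence $|\langle2c-p-q,a\rangle|>3/2$ for some $c\in C$ and $a\in B_X$, and this inequality persists when $c$ is replaced with any point of $C\cap(c+\{a\}^\perp)$. Treating the pairs $(p,q)$ one after another, we shrink each $D_i'$, using at most $\nu_{\beta+1}$ further vectors $a$, to a section $C_i^{\beta+1}$ such that
\begin{equation}\label{E:far}
\|2c-p-q\|>3/2\qquad(c\in C_i^{\beta+1},\ p,q\in W_\beta).
\end{equation}
This completes the construction.\smallskip

\emph{The separated set.} Let $\tau$ be the least ordinal with $\nu_\tau\geq\kappa$. It is a limit ordinal, since $|U_\beta|<\kappa$ for each $\beta$. For $\gamma<\tau$ choose, by compactness, $c_\gamma\in\bigcap_{\gamma<\beta<\tau}C_\gamma^\beta$. For $1\leq\beta<\tau$ and $u\in U_\beta$ put
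$$x_\beta(u):=(u_{\pi(\beta)}-u_\beta)+(c_{\beta+1}-u_{\pi(\beta+1)})-\sum_{\gamma<\beta}(c_\gamma-u_\gamma).$$
We have $c_\gamma\in C_\gamma^\beta$ for $\gamma<\beta$, and $c_{\beta+1}\in C_{\beta+1}^{\beta+2}\subseteq C_{\pi(\beta+1)}^{\beta+1}\subseteq C_{\pi(\beta+1)}^\beta$. So $x_\beta(u)$ is of the form \eqref{E:Psi}, with $b$ independent of $u$. In particular $x_\beta(u)\in B$, and $\|x_\beta(u)-x_\beta(u')\|>1$ for distinct $u,u'\in U_\beta$, by Lemma~\ref{L:derive}(i).

Suppose that two of these vectors, $x$ and $x'$, have terms $\theta(c_\gamma-p)$ and $\theta'(c_\gamma-q)$ respectively, with the same $\gamma$ and with $\theta,\theta'\in\{-1,1\}$. By \eqref{E:far}, used for a large enough $\beta<\tau$, there is $a\in B_X$ with $\re\langle2c_\gamma-p-q,a\rangle>3/2$. Applying \eqref{E:term} to $x$ at $\theta a$ and to $x'$ at $\theta'a$, we get
$$\|\theta x+\theta'x'\|\geq2\re\langle2c_\gamma-p-q,a\rangle-2>1.$$
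The choice $\gamma=0$ shows that $\|x+x'\|>1$ for any two of our vectors. The choice $\gamma=\alpha+1$ shows that $\|x_\alpha(u)-x_\beta(u')\|>1$ whenever $\beta\geq\alpha+2$.

Hence the vectors $x_\beta(u)$ with $\beta$ even are symmetrically $(1+)$-separated, and so are those with $\beta$ odd. As $\sum_{1\leq\beta<\tau}|U_\beta|\geq\kappa$, one of the two families contradicts \eqref{E:hyp}.
\end{proof}

\subsection{A dual of a separable space}
The norm below is in the spirit of Hagler's tree space \cite{Hagler}. The final renorming step is that of Koszmider \cite{Kos}.

\begin{proof}[Proof of Theorem B\textup{(ii)}]
Let $T=\{0,1\}^\N$ and let $\mathcal P_n$ be the partition of $T$ into the $2^n$ cylinders determined by the first $n$ coordinates. On the space $Z_0$ of locally constant scalar functions on $T$, define
$$p_n(f):=\sum_{I\in\mathcal P_n}\diam f(I),\qquad\|f\|:=\max\Bigl\{\|f\|_\infty,\ \sup_np_n(f)\Bigr\}.$$
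For each $f\in Z_0$ we have $p_n(f)=0$ for large $n$, and $\|\mathbf 1_I\|=1$ for every cylinder $I$. The completion $Z$ of $Z_0$ is separable, and each measure on $T$ defines an element of $Z^*$ whose norm is at most its total variation.\smallskip

\emph{Finitely supported measures are dense in $Z^*$.} The diagonal map embeds $Z_0$ isometrically into the $c_0$-sum of $(Z_0,\|\cdot\|_\infty)$ and the spaces $(Z_0/\ker p_n,p_n)$. By the Hahn--Banach theorem, every element of $Z^*$ has the form $\psi_0+\sum_n\psi_n$, where $\psi_0$ is $\|\cdot\|_\infty$-continuous, $|\psi_n|\leq a_np_n$, and $\sum_na_n<\infty$. This series converges in $Z^*$, and its terms are $\|\cdot\|_\infty$-continuous, hence given by measures. So measures are dense in $Z^*$. A purely atomic measure is a limit of finitely supported ones in total variation. If $\mu$ is atomless and $t_I\in I$, then
$$\Bigl\|\mu-\sum_{I\in\mathcal P_n}\mu(I)\delta_{t_I}\Bigr\|\leq\max_{I\in\mathcal P_n}|\mu|(I)\longrightarrow0\qquad(n\to\infty).$$
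The assertion follows. As $\|\delta_s-\delta_t\|\geq1$ for $s\neq t$, we also get $\dens Z^*=\cc$.\smallskip

\emph{For each $\e>0$, $B_{Z^*}$ is a countable union of sets of diameter at most $1+3\e$.} Given $\psi\in B_{Z^*}$, we can find $n$, points $t_I\in I$, and scalars $q_I$ with rational real and imaginary parts such that $\mu=\sum_{I\in\mathcal P_n}q_I\delta_{t_I}$ satisfies $\|\psi-\mu\|<\e$. Then $|q_I|=|\langle\mu,\mathbf 1_I\rangle|\leq1+\e$. There are only countably many possibilities for $n$ and $(q_I)_{I\in\mathcal P_n}$. If $\psi$ and $\psi'$ lead to the same ones, then
$$\|\psi-\psi'\|\leq2\e+\Bigl\|\sum_{I\in\mathcal P_n}q_I(\delta_{t_I}-\delta_{t'_I})\Bigr\|\leq2\e+\max_I|q_I|\leq1+3\e.$$

\emph{The renorming.} Let $(z_k)$ be dense in $B_Z$, and put
$$r(\psi):=\sum_k2^{-k}|\langle\psi,z_k\rangle|,\qquad\nn\psi:=\|\psi\|+r(\psi)\qquad(\psi\in Z^*).$$
The equivalent norm $\nn\cdot$ is $w^*$-lower semi-continuous, so it is dual to an equivalent norm on $Z$. If $\nn\psi=1$, then $\|\psi\|\leq s$ for some rational $s\in(0,1)$. Since $(Z^*,r)$ is separable, the preceding step shows that $\{\psi\colon\|\psi\|\leq s\}$ is a countable union of sets with $\|\cdot\|$-diameter at most $s+(1-s)/3$ and $r$-diameter at most $(1-s)/3$. Each of these sets has $\nn\cdot$-diameter less than $1$.
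\end{proof}

\section{Renormings with no uncountable Auerbach systems}\label{S:C}
We keep the shape of the norm on $c_0(\omega_1)$, and the use of determinants, from \cite[Section 5]{HKR}. There the parameters of the norm are chosen by a recursion that needs CH. We replace the recursion with two ingredients. One is Lemma~\ref{L:coherent}, which Koszmider \cite{KosOver} combined with analytic functions of one variable to construct overcomplete sets. The other is a set of parameters so thin that it handles analytic functions of several variables; perfect sets avoiding smooth curves appear, for instance, in \cite{HaKu}.

\subsection{The choice of the parameters}
\begin{lemma}\label{L:thin}
There is an uncountable set $\Lambda\subseteq[0,1/8]$ with the following property. Let $n\in\N$ and let $G$ be a scalar-valued real-analytic function on $(-1,1)^n$. If $G(\lambda_1^\xi,\dots,\lambda_n^\xi)=0$ for all $\xi<\omega_1$, where the numbers $\lambda_i^\xi\in\Lambda$ $(i\leq n$, $\xi<\omega_1)$ are pairwise distinct, then $G=0$.
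\end{lemma}
\begin{proof}
List all finite $0$--$1$ sequences in order of non-decreasing length, and let $k(s)\in\N$ be the position of $s$ in the list. Put $\e_k:=10^{-k!}$ and
$$\lambda(\sigma):=\sum_{m=0}^\infty\sigma(m+1)\,\e_{k(\sigma|m)}\in[0,1/8]\qquad(\sigma\in\{0,1\}^\N),$$
where $\sigma|m$ consists of the first $m$ terms of $\sigma$. If $s$ is the longest common initial segment of $\sigma\neq\sigma'$, then $\lambda(\sigma)-\lambda(\sigma')=\pm\e_{k(s)}+\sum_{j>k(s)}\theta_j\e_j$ with $\theta_j\in\{0,\pm1\}$. Hence
\begin{equation}\label{E:scale}
\tfrac12\e_{k(s)}\leq|\lambda(\sigma)-\lambda(\sigma')|\leq2\e_{k(s)}.
\end{equation}
Let $\Lambda$ be the range of the injective map $\lambda$.

Let $G$ be as in the statement, and write $\lambda_i^\xi=\lambda(\sigma_i^\xi)$. Since $(\{0,1\}^\N)^n$ is separable and metrisable, one of the tuples $(\sigma_i^\xi)_{i\leq n}$, say $(\sigma_i)_{i\leq n}$, is the limit of a sequence $(\tau_i^m)_{i\leq n}$ ($m\in\N$) of other such tuples. Let $s_i^m$ be the longest common initial segment of $\sigma_i$ and $\tau_i^m$. Its length tends to infinity with $m$. As $\sigma_1,\dots,\sigma_n$ are distinct, so are $s_1^m,\dots,s_n^m$ for large $m$. Passing to a subsequence and permuting the variables, we may assume that $k(s_1^m)<\dots<k(s_n^m)$ for all $m$. Set $t_i^m:=\lambda(\tau_i^m)-\lambda(\sigma_i)\neq0$. From \eqref{E:scale} and $\e_{k+1}=\e_k^{k+1}$ we obtain, as $m\to\infty$,
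\begin{equation}\label{E:lacunary}
t_1^m\to0,\qquad t_{i+1}^m=o(|t_i^m|^M)\qquad(i<n,\ M\in\N).
\end{equation}

We claim that for each non-zero power series $P$ in $j\leq n$ variables, convergent near $0$, there is $M$ such that $|P(t_1^m,\dots,t_j^m)|\geq|t_j^m|^M$ for large $m$. We use induction on $j$. Write
$$P=t_j^d\bigl(P_0(t_1,\dots,t_{j-1})+t_jP_1(t_1,\dots,t_j)\bigr)\qquad\text{with }P_0\neq0.$$
Then $t_j^m=o(|P_0(t_1^m,\dots,t_{j-1}^m)|)$. For $j=1$ this holds because $P_0$ is a non-zero constant, and for $j>1$ it follows from the inductive hypothesis and \eqref{E:lacunary}. Since $P_1$ is bounded near $0$, the claim holds with $M=d+1$.

The Taylor series of $G$ at $(\lambda(\sigma_i))_{i\leq n}$ vanishes at $(t_i^m)_{i\leq n}$ for all large $m$. By the claim it is the zero series, and so $G=0$.
\end{proof}

Fix distinct $\lambda_\alpha\in\Lambda$ ($\alpha<\omega_1$) and injections $\rho_\alpha$ as in Lemma~\ref{L:coherent}. With $e_\alpha^*$ denoting the coordinate functionals on $c_0(\omega_1)$, define
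$$\p_\alpha:=e_\alpha^*+\sum_{\eta<\alpha}\lambda_\alpha^{\rho_\alpha(\eta)}e_\eta^*\in\ell_1(\omega_1),\qquad\Phi:=\spn\{\p_\alpha\}_{\alpha<\omega_1}.$$
Note that $\|\p_\alpha-e_\alpha^*\|_1\leq\sum_{k\geq1}8^{-k}=1/7$, and that no closure is taken in the definition of $\Phi$.

\begin{proposition}\label{P:key}
If $V$ is an infinite-dimensional linear subspace of $c_0(\omega_1)$, then $\Phi\cap V^\perp$ has at most countable algebraic dimension.
\end{proposition}
\begin{proof}
We may assume that $V$ is spanned by a sequence. Then there is $\gamma<\omega_1$ such that all elements of $V$ are supported in $[0,\gamma)$.

If the conclusion fails, there are functionals $h_\xi\in\Phi\cap V^\perp$ and pairwise distinct finite sets $F_\xi$ ($\xi<\omega_1$) such that $h_\xi$ is a combination of $\{\p_\alpha\}_{\alpha\in F_\xi}$ with all coefficients non-zero. By the $\Delta$-system lemma, we may assume that the sets $F_\xi$ have a root $R$ and that $F_\xi\setminus R=\{\beta_1^\xi,\dots,\beta_n^\xi\}$ has a fixed size $n\geq1$. These sets are pairwise disjoint, so after discarding countably many of them we have $\beta_i^\xi\geq\gamma$ for all $i$ and $\xi$. By Lemma~\ref{L:coherent}, we may also assume that $r_i:=\rho_{\beta_i^\xi}|_\gamma$ does not depend on $\xi$.

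Choose linearly independent $v_1,\dots,v_n\in V\cap\bigcap_{\alpha\in R}\ker\p_\alpha$, and consider the analytic functions
$$g_{ij}(t):=\sum_{\eta<\gamma}v_j(\eta)\,t^{r_i(\eta)}\quad(|t|<1),\qquad G(t_1,\dots,t_n):=\det\bigl(g_{ij}(t_i)\bigr)_{i,j=1}^n.$$
We have $g_{ij}(\lambda_{\beta_i^\xi})=\langle\p_{\beta_i^\xi},v_j\rangle$. The equations $\langle h_\xi,v_j\rangle=0$ ($j\leq n$) say that the rows of this matrix are linearly dependent. Thus $G(\lambda_{\beta_1^\xi},\dots,\lambda_{\beta_n^\xi})=0$ for every $\xi$, and $G=0$ by Lemma~\ref{L:thin}.

On the other hand, $r_i$ is injective, so $g_{i1},\dots,g_{in}$ are linearly independent functions for each $i$. Equivalently, the vectors $(g_{ij}(t))_{j\leq n}$ ($|t|<1$) span the space of all scalar $n$-tuples. We can therefore select $t_1,\dots,t_n$ in turn so that the rows $(g_{ij}(t_i))_{j\leq n}$ are linearly independent. Then $G(t_1,\dots,t_n)\neq0$, a contradiction.
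\end{proof}

\subsection{The two norms}
For $x\in c_0(\omega_1)$ put
$$N(x):=\sup_{\alpha<\omega_1}|\langle\p_\alpha,x\rangle|.$$
Since $\|\p_\alpha-e_\alpha^*\|_1\leq1/7$, we have $\frac67\|x\|_\infty\leq N(x)\leq\frac87\|x\|_\infty$. The next lemma is a version of the description of norm-attaining functionals in \cite[Section 5]{HKR}.

\begin{lemma}\label{L:support}
Let $E$ be a linear subspace of $c_0(\omega_1)$ and let $0\neq x\in E$. If a linear functional $h$ on $E$ satisfies $|h|\leq N$ and $\langle h,x\rangle=N(x)$, then $h$ is the restriction of an element of $\Phi$.
\end{lemma}
\begin{proof}
The set $F:=\{\alpha\colon|x(\alpha)|>\|x\|_\infty/2\}$ is finite, and for $\alpha\notin F$ we have $|\langle\p_\alpha,x\rangle|\leq\frac9{14}\|x\|_\infty\leq\frac34N(x)$. Let $y\in E\cap\bigcap_{\alpha\in F}\ker\p_\alpha$. For all sufficiently small scalars $t$ we get $N(x+ty)=N(x)$, hence $|N(x)+t\langle h,y\rangle|\leq N(x)$. So $\langle h,y\rangle=0$. It follows that $h$ is a linear combination of the functionals $\p_\alpha|_E$ ($\alpha\in F$).
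\end{proof}

Theorem C follows from the next, more precise, statement.

\begin{theorem}
Neither of the following spaces contains an uncountable Auerbach system:
\begin{enumerate}
\item $c_0(\omega_1)$ with the norm $N$;
\item $\ell_2(\omega_1)$ with the norm $\|\cdot\|_2+\e N$, where $\e>0$ is arbitrary.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case, suppose that $\{x_\alpha;f_\alpha\}_{\alpha<\omega_1}$ is an Auerbach system.\smallskip

(i) By Lemma~\ref{L:support}, every $f_\alpha$ belongs to $\Phi$. The functionals $f_\alpha$ ($\omega\leq\alpha<\omega_1$) are linearly independent and vanish on $V=\spn\{x_n\}_{n<\omega}$. This contradicts Proposition~\ref{P:key}.\smallskip

(ii) By the Hahn--Banach theorem, $f_\alpha=g_\alpha+\e h_\alpha$ with $|g_\alpha|\leq\|\cdot\|_2$ and $|h_\alpha|\leq N$. Since $f_\alpha$ is norming for $x_\alpha$, we must have $\langle g_\alpha,x_\alpha\rangle=\|x_\alpha\|_2$ and $\langle h_\alpha,x_\alpha\rangle=N(x_\alpha)$. Denoting the inner product by $(\cdot\,|\,\cdot)$, we deduce that $g_\alpha=(\cdot\,|\,y_\alpha)$, where $y_\alpha:=x_\alpha/\|x_\alpha\|_2$. By Lemma~\ref{L:support}, we may regard $h_\alpha$ as an element of $\Phi$.

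Let $H:=\overline{\spn}\{x_\alpha\}_{\alpha<\omega_1}$ and, for $n<\omega$, let $v_n\in H$ represent $f_n|_H$. Thus $(x_\alpha\,|\,v_n)=\delta_{\alpha,n}$. The space $V:=\spn\{v_n\}_{n<\omega}$ is infinite-dimensional, and it is contained in $\overline{\spn}\{x_\alpha\}_{\alpha<\gamma}$ for some $\omega\leq\gamma<\omega_1$. For $\alpha\geq\gamma$ both $f_\alpha$ and $g_\alpha$ vanish on $V$, so $h_\alpha\in\Phi\cap V^\perp$. By Proposition~\ref{P:key}, the set $\{h_\alpha\}_{\alpha\geq\gamma}$ is separable in $\ell_1(\omega_1)$.

Consequently, there are $\delta>0$ and an infinite set $J$ such that $N(x_\alpha)>2\delta$ and $\|h_\alpha-h_\beta\|_1<\delta$ for $\alpha,\beta\in J$. As $\|x_\beta\|_\infty\leq\|x_\beta\|_2\leq1$, for distinct $\alpha,\beta\in J$ we get
$$\re\langle h_\alpha,x_\beta\rangle\geq N(x_\beta)-\delta>\delta.$$
Now $\langle f_\alpha,x_\beta\rangle=0$ gives $\re(x_\beta\,|\,y_\alpha)<-\e\delta$, and hence $\re(y_\beta\,|\,y_\alpha)<-\e\delta$. For $F\subseteq J$ of cardinality $m$ it follows that
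$$0\leq\Bigl\|\sum_{\alpha\in F}y_\alpha\Bigr\|_2^2\leq m-m(m-1)\e\delta,$$
which is false for large $m$.
\end{proof}

\begin{remark}
Proposition~\ref{P:key} also removes CH from the example, due to H\'ajek and Russo \cite{HR}, of a dense subspace of $\ell_2(\omega_1)$ with no uncountable biorthogonal system. Regard $\Phi$ as a subspace of $\ell_2(\omega_1)$. It is dense, because a vector $v$ annihilated by all the $\p_\alpha$ has $N(v)=0$. Continuous functionals on $\Phi$ are thus given by elements of $\ell_2(\omega_1)\subseteq c_0(\omega_1)$. If $\{h_\alpha;v_\alpha\}_{\alpha<\omega_1}$ were a biorthogonal system in $\Phi$, the linearly independent vectors $h_\alpha$ ($\alpha\geq\omega$) would all annihilate $\spn\{v_n\}_{n<\omega}$, contrary to the proposition.
\end{remark}

\end{document}
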